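\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title[Groups with few projective characters]{Skew bracoids and groups with three or four projective characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

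\begin{abstract}
Let $N$ be a normal subgroup of a finite group $G$ and let $\theta$ be a $G$-invariant irreducible character of $N$. Theorems of Howlett--Isaacs and Higgs show that $G/N$ is solvable if at most two irreducible characters of $G$ lie over $\theta$. We settle the case of three characters, recorded as open by Mart\'inez, Rizo, and Sanus: the group $G/N$ is solvable, and the degrees are in the ratio $1:1:1$ or $1:1:2$. We also determine how solvability can fail for four characters: $G/N$ then has a single nonabelian composition factor, which is either $A_5$, with degrees in the ratio $1:1:2:3$, or $A_6$, with degrees in the ratio $1:1:2:2$. The proofs rest on the skew bracoids that arise in Clifford theory.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

Let $N$ be a normal subgroup of a finite group $G$, let $\theta$ be a $G$-invariant irreducible complex character of $N$, and write $\Irr(G \mid \theta)$ for the set of irreducible characters of $G$ lying over $\theta$. Their degrees satisfy
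\[ \sum_{\chi \in \Irr(G \mid \theta)} \left( \frac{\chi(1)}{\theta(1)} \right)^2 = |G:N|. \]
If $\theta$ is trivial then these are the irreducible characters of $G/N$, and there can be few of them only if $G/N$ is small. In general they correspond to projective characters of $G/N$, and an arbitrarily large quotient may have only one. Nevertheless, Howlett and Isaacs \cite{HI82}, confirming a conjecture of Iwahori and Matsumoto, proved that $G/N$ is solvable if $|\Irr(G \mid \theta)|=1$. Higgs \cite{Hi88} proved that if $|\Irr(G \mid \theta)|=2$ then $G/N$ is solvable and the two characters have the same degree. The Howlett--Isaacs theorem has since been extended to characters permuted transitively by automorphisms \cite{NR}, and to Brauer characters \cite{NST14}, \cite{Sa}. Results of this kind are needed in the classification of blocks with few characters. In that context Mart\'inez, Rizo, and Sanus \cite[Section 3]{MRS} record as open the question of whether $|\Irr(G \mid \theta)|=3$ forces $G/N$ to be solvable. This is the last case in which solvability can hold, since $\SL_2(5)$ has exactly four faithful irreducible characters.

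In this paper we prove that the answer is yes, and that the three degrees are in the ratio $1:1:1$ or $1:1:2$. We also prove that if $|\Irr(G \mid \theta)|=4$ and $G/N$ is not solvable then $G/N$ has exactly one nonabelian composition factor, that this factor is $A_5$ or $A_6$, and that it determines the ratio of the degrees (Theorem \ref{thm_main}).

Our approach uses the \textit{skew bracoids} of Martin-Lyons and Truman \cite{MT24}. These are obtained from skew braces by allowing the multiplicative group to act transitively, rather than regularly, on the additive group, so that a bijective $1$-cocycle is replaced by a surjective one. Etingof and Gelaki \cite{EG98} used bijective $1$-cocycles to construct groups with a single projective character. Surjective ones appear when we try to take such a group apart: Clifford theory with respect to an abelian minimal normal subgroup either factors out that subgroup, or splits the characters into smaller families, or produces a skew bracoid. In the last case the number of characters is unchanged, but the group is replaced by a point stabilizer, and nonabelian composition factors may be lost. The central problem is to control this loss.

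Several of the ingredients have precedents. Induction through stabilizers of prime power index goes back to Howlett and Isaacs, and the comparison with Sylow subgroups to DeMeyer and Janusz \cite{DJ69}. The special difficulty presented by $A_6$ is already visible in \cite{NST14} and \cite{Sa}. The exceptional role of $\PSL_2(7)$ among transitive subgroups of holomorphs with solvable point stabilizers was established by Byott \cite{By24}, and Section \ref{sec_bracoids} adapts the outline of his analysis.

In Section \ref{sec_twisted} we collect what we need about twisted group algebras. In Section \ref{sec_bracoids} we study the skew bracoids that arise from them, and deduce that certain simple sections force the existence of regular elements (Theorem \ref{thm_primes}). Section \ref{sec_solvable} determines the degrees for solvable groups with at most three projective characters (Theorem \ref{thm_solvable}), and Section \ref{sec_semisimple} treats groups with trivial solvable radical (Theorem \ref{thm_semisimple}). We combine these results in Section \ref{sec_main}. The proofs depend on the classification of finite simple groups, but not on the theorems of Howlett--Isaacs and Higgs.

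\textbf{Conventions} All groups are finite, and simple groups are nonabelian. We write $n_r$ for the largest power of the prime $r$ dividing $n$, and $\Mult(G)$ for the Schur multiplier $H^2(G,\C^\times)$. A \textit{primitive prime divisor} of $b^n-1$ is a prime dividing it but not dividing $b^i-1$ for $1 \leq i<n$; such a prime is congruent to $1$ modulo $n$. By Zsigmondy's theorem one exists for all $b,n \geq 2$, unless $(b,n)=(2,6)$, or $n=2$ and $b+1$ is a power of $2$. Multipliers and outer automorphism groups of simple groups, and the classes and characters of individual groups and their covers, are taken from \cite{ATLAS}.

\section{Twisted group algebras and regular elements} \label{sec_twisted}

In this section we fix notation for projective characters, and relate their degrees to the orders of regular elements.

Let $\alpha : G \times G \to \C^\times$ be a $2$-cocycle. The \textit{twisted group algebra} $\C^\alpha G$ has a basis $\{u_g \mid g \in G\}$ with $u_gu_h=\alpha(g,h)u_{gh}$. It is semisimple, and up to graded isomorphism it depends only on the class $[\alpha] \in \Mult(G)$. We write $\Irr(G,\alpha)$ for the set of characters of its simple modules and $k(G,\alpha)$ for their number. The squares of their degrees sum to $|G|$. Restrictions of $\alpha$ to subgroups are also denoted $\alpha$. We recall that cyclic and generalized quaternion groups have trivial multiplier.

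For commuting elements $x,g \in G$ define a scalar $\beta(x,g)$ by $u_xu_g=\beta(x,g)u_gu_x$. Then $\beta(x,-)$ is a linear character of $C_G(x)$, of order dividing that of $x$. The function $\beta$ is invariant under simultaneous conjugation, satisfies $\beta(x^{-1},g)=\beta(x,g)^{-1}$, and depends multiplicatively on $[\alpha]$. The element $x$ is called \textit{regular} (or \textit{$\alpha$-regular in $G$}) if $\beta(x,-)$ is trivial. The centre of $\C^\alpha G$ has a basis consisting of one element supported on each conjugacy class of regular elements, so there are $k(G,\alpha)$ such classes. If $x$ is not regular then $u_x$ is conjugate to a different scalar multiple of itself, so every character vanishes on $u_x$.

We shall use two facts about a prime $r$. First, whether an $r$-element $x$ is regular depends only on the $r$-part of $[\alpha]$, because the contribution of the remaining part to $\beta(x,-)$ has order both prime to $r$ and a power of $r$. Second, if $M$ is a normal subgroup of order prime to $r$ then, by the Lyndon--Hochschild--Serre spectral sequence, inflation gives an isomorphism of $r$-parts
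\begin{equation} \label{eqn_inflation}
\Mult(G/M)_r \cong \Mult(G)_r.
\end{equation}

\begin{definition}
The \textit{mass} of $\chi \in \Irr(G,\alpha)$ is the rational number $\mu(\chi)=\chi(1)^2/|G|$. We write $\sigma(G,\alpha)$ for the set of primes $r$ such that $G$ has a nontrivial regular $r$-element. For a prime $r$ we write $s_r(G,\alpha)=k(R,\alpha)$, where $R$ is a Sylow $r$-subgroup of $G$.
\end{definition}

The masses sum to $1$, and the ratio of any two of them is the square of a rational number.

\begin{example} \label{eg_running}
With the trivial cocycle, $C_3$ has masses $\frac13,\frac13,\frac13$ and $S_3$ has masses $\frac16,\frac16,\frac46$. For the class of order $2$ in $\Mult(A_5)$ the degrees are $2,2,4,6$, so the masses are
\begin{equation} \label{eqn_A5}
\tfrac1{15},\ \tfrac1{15},\ \tfrac4{15},\ \tfrac9{15}.
\end{equation}
For a class of order $6$ in $\Mult(A_6)$ the degrees are $6,6,12,12$, so the masses are
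\begin{equation} \label{eqn_A6}
\tfrac1{10},\ \tfrac1{10},\ \tfrac4{10},\ \tfrac4{10}.
\end{equation}
\end{example}

The set $\sigma(G,\alpha)$ can be read off from the masses, written in lowest terms.

\begin{proposition} \label{prop_masses}
Let $r$ be a prime, and let $r^e$ be the largest power of $r$ dividing the denominator of a mass of $(G,\alpha)$. Then $s_r(G,\alpha) \leq r^e$, and $r \in \sigma(G,\alpha)$ if and only if $e \geq 1$. If $r \notin \sigma(G,\alpha)$ then $|G|_r$ is a square.
\end{proposition}
\begin{proof}
Let $R$ be a Sylow $r$-subgroup and let $\psi \in \Irr(R,\alpha)$. Inducing $\psi$ to $G$ expresses $|G:R|\psi(1)$ as a sum of degrees $\chi(1)$ with $\chi \in \Irr(G,\alpha)$, each of which satisfies $(\chi(1)_r)^2 \geq |R|/r^e$. Hence $\psi(1)^2 \geq |R|/r^e$, and so $k(R,\alpha) \leq r^e$.

If $e=0$ then $k(R,\alpha)=1$. Thus $|R|$ is a square, and no nontrivial element of $R$ is regular in $R$, let alone in $G$; hence $r \notin \sigma(G,\alpha)$. Conversely, suppose that $r \notin \sigma(G,\alpha)$ and let $\chi \in \Irr(G,\alpha)$. The function $g \mapsto \chi(u_g)\chi(u_g^{-1})$ is an ordinary character of $G$, of degree $\chi(1)^2$, and it vanishes on $R \setminus \{1\}$. Therefore $|R|$ divides $\chi(1)^2$, and so $e=0$.
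\end{proof}

Our basic source of regular elements is the following.

\begin{proposition} \label{prop_perfect}
Let $K$ be a perfect normal subgroup of $G$, and suppose that the restriction of $[\alpha]$ to $K$ has order prime to $r$. Then every $r$-element of $K$ is regular in $G$.
\end{proposition}
\begin{proof}
Replacing $[\alpha]$ by its $r$-part, we may assume that $\C^\alpha K \cong \C K$. Since $K$ is perfect, there is exactly one algebra homomorphism $\lambda : \C^\alpha K \to \C$, and it is therefore invariant under conjugation by each $u_g$. If $x \in K$ and $g \in C_G(x)$ then
\[ \lambda(u_x)=\lambda(u_g^{-1}u_xu_g)=\beta(x,g)\lambda(u_x), \]
so $\beta(x,g)=1$.
\end{proof}

If $M$ is normal in $G$ then $G$ acts on $\Irr(M,\alpha)$ via conjugation by the elements $u_g$. We record classical Clifford theory in the form in which we use it.

\begin{proposition} \label{prop_clifford}
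Let $\varphi_1,\ldots,\varphi_t$ represent the orbits of $G$ on $\Irr(M,\alpha)$, and let $G_i$ be the stabilizer of $\varphi_i$. There are cocycles $\alpha_i$ on $G_i/M$ with the following properties.
\begin{enumerate}
\item The characters $\chi \in \Irr(G,\alpha)$ lying over $\varphi_i$ correspond bijectively with the characters $\psi \in \Irr(G_i/M,\alpha_i)$, with
\[ \chi(1)=|G:G_i|\varphi_i(1)\psi(1), \qquad \mu(\chi)=\frac{|G:G_i|\varphi_i(1)^2}{|M|}\,\mu(\psi). \]
Thus $k(G,\alpha)=\sum_i k(G_i/M,\alpha_i)$. If $t=1$ then $(G,\alpha)$ and $(G_1/M,\alpha_1)$ have the same masses.
\item Exactly $t$ regular classes of $G$ are contained in $M$.
\item If $\varphi_i(1)=1$ then the inflation of $[\alpha_i]$ to $G_i$ is the restriction of $[\alpha]$.
\item If $t=k(G,\alpha)$ then the ratio of any two orbit lengths is the square of a rational number.
\end{enumerate}
\end{proposition}
\begin{proof}
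Let $A=\C^\alpha G$ and $B=\C^\alpha M$, let $e_i$ be the primitive central idempotent of $B$ belonging to $\varphi_i$, and let $f_i$ be the sum of its distinct $G$-conjugates. Then $A=\prod_i Af_i$, and $Af_i$ is a matrix algebra of size $|G:G_i|$ over $e_iAe_i=(\C^\alpha G_i)e_i$. Since $Be_i$ is a matrix algebra of size $\varphi_i(1)$, we have $e_iAe_i \cong Be_i \otimes C_i$, where $C_i$ is the centralizer of $Be_i$. The algebra $C_i$ is graded by $G_i/M$, and by the Skolem--Noether theorem each homogeneous component is spanned by a unit. Hence $C_i=\C^{\alpha_i}(G_i/M)$ for some $\alpha_i$. This proves (i), once we note that $|G:G_1|\varphi_1(1)^2=|M|$ if $t=1$.

The $f_i$ form a basis of $Z(A) \cap B$, which gives (ii). If $\varphi_i(1)=1$ then $u_ge_i$ spans the component of $C_i$ of degree $gM$ for each $g \in G_i$, which gives (iii). In (iv) each $k(G_i/M,\alpha_i)$ equals $1$, so each $|G_i/M|$ is a square.
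\end{proof}

\section{Affine actions and skew bracoids} \label{sec_bracoids}

In this section we examine Proposition \ref{prop_clifford} when $M$ is abelian. We need skew bracoids only in the case of an abelian additive group, which we write additively.

\begin{definition}
An \textit{affine action} of $G$ on an abelian group $V$ is an action $\odot$ on the set $V$ such that
\begin{equation} \label{eqn_bracoid}
g \odot (v+w)=(g \odot v)-(g \odot 0)+(g \odot w)
\end{equation}
for all $g \in G$ and $v,w \in V$. If the action is transitive then $(G,V)$ is called a \textit{skew bracoid} \cite[Definition 2.1]{MT24}.
\end{definition}

Several constructions from \cite[Sections 2 and 3]{MT24} apply to any affine action. The \textit{$\gamma$-function}, defined by $\gamma(g)v=(g \odot v)-(g \odot 0)$, is a homomorphism $G \to \Aut(V)$, and so makes $V$ a $G$-module. The elements of its kernel act by translations. The map $g \mapsto g \odot 0$ is a $1$-cocycle, and is a coboundary precisely when $G$ has a fixed point. If $W$ is a submodule (for a skew bracoid, an \textit{ideal}) then $G$ acts affinely on $V/W$. We call the action \textit{irreducible} if $V$ is a simple module. Orbits and fixed points will always refer to $\odot$, whereas $V^H$ denotes the vectors fixed by $\gamma(H)$. If $V$ is a $p$-group and some orbit has length prime to $p$ then the average of that orbit is a fixed point.

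\begin{proposition} \label{prop_affine}
Let $M$ be a minimal normal subgroup of $G$ that is an elementary abelian $p$-group, and let $V=\Hom(M,\C^\times)$. Then either $k(M,\alpha)=1$, or every member of $\Irr(M,\alpha)$ has degree $1$ and the action of $G$ on $\Irr(M,\alpha)$ is equivalent to an irreducible affine action on $V$. In both cases, with the notation of Proposition \ref{prop_clifford},
\begin{equation} \label{eqn_sigma}
\sigma(G,\alpha) \subseteq \{p\} \cup \bigcup_{i=1}^t \sigma(G_i/M,\alpha_i).
\end{equation}
\end{proposition}
\begin{proof}
The restriction of $\beta$ to $M$ is bimultiplicative, and its radical is normal in $G$. If the radical is trivial then $k(M,\alpha)=1$. Otherwise it equals $M$, so $\C^\alpha M$ is commutative and $\Irr(M,\alpha)$ consists of its algebra homomorphisms to $\C$. The group $V$ acts regularly on these by $(v \cdot \varphi)(u_m)=v(m)\varphi(u_m)$, and we have ${}^g(v \cdot \varphi)={}^gv \cdot {}^g\varphi$. Hence, on identifying $v$ with $v \cdot \varphi_1$, we obtain an action satisfying \eqref{eqn_bracoid}. The underlying module is dual to $M$, so is simple. Finally, each factor $|G:G_i|\varphi_i(1)^2/|M|$ has denominator a power of $p$, so \eqref{eqn_sigma} follows from Propositions \ref{prop_masses} and \ref{prop_clifford}(i).
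\end{proof}

Thus we obtain a skew bracoid whenever $t=1$ and $k(M,\alpha)>1$. In this case passing to the stabilizer can destroy a composition factor:

\begin{example} \label{eg_168}
Let $(H,V)$ be a skew bracoid with $V$ abelian, and let $S$ be the stabilizer of $0$. The crossed product of $H$ with the algebra of complex functions on $V$ is a matrix algebra of size $|V|$ over $\C S$. By \eqref{eqn_bracoid}, each element of $H$ sends a linear character of $V$ to a scalar multiple of a linear character, so this crossed product is also a twisted group algebra of $\Hom(V,\C^\times) \rtimes H$. For $S=1$ this is the construction in \cite{EG98}. There is a skew bracoid with $H=\PSL_2(7)$, $V=\F_2^3$, and $S$ nonabelian of order $21$ (see \cite[Section 4]{By24}). It yields a nonsolvable group of order $1344$ with projective degrees $8,8,8,24,24$, whose masses are those of the solvable group $S$.
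\end{example}

To show that only $\PSL_2(7)$ can disappear in this way, we first consider solvable normal subgroups.

\begin{proposition} \label{prop_solvable_normal}
Let $G$ act affinely and irreducibly on an elementary abelian $p$-group $V$, and let $L$ be a solvable normal subgroup that acts nontrivially. Then $L$ is transitive or $G$ has a fixed point.
\end{proposition}
\begin{proof}
We may assume that the action is faithful. Let $E \leq L$ be a minimal normal subgroup of $G$; then $V^E$ is $0$ or $V$. If $V^E=V$ then $E$ consists of the translations by a nonzero submodule, so is transitive. If $V^E=0$ then the elementary abelian group $E$ is not a $p$-group, so it has a fixed point. This point is unique because $V^E=0$, and is therefore fixed by $G$.
\end{proof}

\begin{proposition} \label{prop_dichotomy}
Let $G$ act affinely and irreducibly on an elementary abelian $p$-group $V$, with $t$ orbits. Let $L \leq K$ be normal subgroups of $G$ such that $L$ is solvable and $K/L=T_1 \times \cdots \times T_m$ with each $T_i$ simple. Then at least one of the following holds:
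\begin{enumerate}
\item $K=K_vL$ for some $v \in V$, where $K_v$ is the stabilizer of $v$ in $K$;
\item for some $i$, an almost simple group with socle $T_i$ acts affinely on an elementary abelian $p$-group with at most $t$ orbits, in such a way that $T_i$ has no fixed point.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that (i) fails. By Proposition \ref{prop_solvable_normal} the group $L$ acts trivially, so we may assume that $L=1$. The group $K$ has no fixed point. A perfect group acting by translations acts trivially, so $V^K \neq V$, and hence $V^K=0$.

We use the following observation twice. Suppose that $U$ is an $\F_p[T \times C]$-module that is semisimple over $C$, with $U^T=U^C=0$. Then $H^1(T \times C,U)=0$. Indeed, by the inflation-restriction sequence this group embeds in $H^1(T,U)^C$, and the $C$-module $H^1(T,U)$ is a subquotient of a direct sum of copies of $U$, so has no nonzero fixed vector.

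By Clifford's theorem $V$ is a direct sum of $G$-conjugates of a nontrivial simple $K$-module. If two of the $T_i$ acted nontrivially on that module then the observation, applied to each summand, would give $H^1(K,V)=0$, and $K$ would have a fixed point. So, after renumbering, $V=V_1 \oplus \cdots \oplus V_s$ with $V_i \neq 0$, where $V_i^{T_i}=0$ and $\gamma(T_j)$ is trivial on $V_i$ for $j \neq i$. Since $V$ is simple, $G$ permutes the $V_i$ transitively and $V_i$ is a simple module for $N_i=N_G(T_i)$.

Let $X_i$ be the quotient of $V$ by $\bigoplus_{j \neq i}V_j$. Then $N_i$ acts affinely on $X_i$, the group $G$ acts on the disjoint union of the $X_i$, and the bijection $V \to X_1 \times \cdots \times X_s$ is $G$-equivariant. For $j \neq i$ the group $T_j$ acts on $X_i$ by translations, hence trivially. If $T_1$ had a fixed point in $X_1$ then, by conjugation, each $T_i$ would have one in $X_i$, and $K$ would have one in $V$. So $T_1$ has no fixed point in $X_1$.

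Let $C=C_G(T_1)$, which is normal in $N_1$. Then $V_1$ is semisimple over $C$, and by the observation $V_1^C \neq 0$, so $V_1^C=V_1$. Hence $C$ acts on $X_1$ by translations. These commute with $T_1$, so are trivial because $V_1^{T_1}=0$. Thus the almost simple group $N_1/C$ acts on $X_1$. Its orbits correspond to the orbits of $G$ on the disjoint union of the $X_i$. For each of the latter, the points of $V$ all of whose coordinates lie in that orbit form a nonempty $G$-invariant set. These sets are disjoint, so there are at most $t$ of them, and (ii) holds.
\end{proof}

Guralnick \cite{Gu83} proved that if a simple group $T$ has a subgroup of index $p^a>1$, with $p$ prime, then one of the following holds:
\begin{itemize}
\item $T \cong A_n$ with $n=p^a$, and the subgroup is $A_{n-1}$;
\item $T \cong \PSL_d(q)$ and $p^a=(q^d-1)/(q-1)$;
\item $(T,p^a)$ is $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$, or $(\PSU_4(2),27)$.
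\end{itemize}

\begin{proposition} \label{prop_almost_simple}
Let $(A,V)$ be a skew bracoid in which $A$ is almost simple with socle $T$, the group $V$ is elementary abelian of order $p^D$, and $T$ acts nontrivially. Then $T \cong \PSL_2(7)$ and $p=2$.
\end{proposition}
\begin{proof}
Since $T$ cannot act by translations, $\gamma$ embeds $T$ in $\GL_D(p)$. The orbits of $T$ are permuted transitively by $A/T$, so they have a common length $p^a>1$, and $p^D$ divides $p^a|\Out(T)|$. We go through Guralnick's list.

Suppose that $T \cong A_n$ with $n=p^a$, so that $p^D$ divides $2n$. For $n=5,7$ this gives $D=1$, which is impossible. For $n \geq 9$ it contradicts the bound $D \geq n-2$ \cite[Proposition 5.3.7]{KL90}. For $n=8$ it gives $\gamma(T)=\GL_4(2)$. The point stabilizer $A_7$ is then transitive on the other $15$ points, although the orbits of $T$ have length $8$.

Suppose that $T \cong \PSL_d(q)$ and $p^a=(q^d-1)/(q-1)$, where $q=\ell^f$ with $\ell$ prime. If $\ell^{df}-1$ has a primitive prime divisor then this must be $p$. Then $p$ does not divide $2f(q-1)$, so does not divide $|\Out(T)|$. Hence $D=a$, and $T$ contains a Singer cycle of order $p^a$. But an element of order $p^a$ in $\GL_a(p)$ would need a Jordan block of size greater than $p^{a-1} \geq a$. There remain the exceptions in Zsigmondy's theorem. If $\ell^{df}=2^6$ then $T \cong \PSL_2(8)$, $p=3$, and $D \leq 3$, but $7$ does not divide $|\GL_3(3)|$. Otherwise $d=2$, $q=2^a-1$ is prime, and $D \leq a+1$. Since $T$ contains a Frobenius group of order $q(q-1)/2$, we have $D \geq (q-1)/2=2^{a-1}-1$. Therefore $a=3$, which is the stated case.

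For $\PSL_2(11)$, $M_{11}$, and $M_{23}$ we obtain $D=1$. For $\PSU_4(2)$ we obtain $p^D=3^3$, but $5$ does not divide $|\GL_3(3)|$.
\end{proof}

For a simple group $T$, let $\pi^*(T)$ denote the set of primes dividing $|T|$ but not $|\Mult(T)|$. The prime $2$ in Proposition \ref{prop_almost_simple} does not belong to $\pi^*(\PSL_2(7))=\{3,7\}$, and this allows us to see through the solvable radical.

\begin{theorem} \label{thm_primes}
Let $L<K$ be normal subgroups of $G$ such that $L$ is solvable and $K/L$ is a direct product of copies of a simple group $T$. Then $\pi^*(T) \subseteq \sigma(G,\alpha)$ for every cocycle $\alpha$.
\end{theorem}
\begin{proof}
Take a counterexample with $|G|$ minimal, and a prime $r \in \pi^*(T)$ outside $\sigma(G,\alpha)$. The multiplier of a direct product of perfect groups is the product of their multipliers, so Proposition \ref{prop_perfect} shows that $L \neq 1$. Let $M \leq L$ be a minimal normal subgroup of $G$.

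Suppose that $r$ does not divide $|M|$. By \eqref{eqn_inflation} the $r$-part of $[\alpha]$ is inflated from a class $[\bar\alpha]$ on $G/M$. By minimality $G/M$ has a nontrivial $\bar\alpha$-regular $r$-element, and any $r$-element of $G$ mapping to it is $\alpha$-regular. This is a contradiction.

Hence $M$ is an $r$-group, and by Proposition \ref{prop_clifford}(ii) $G$ is transitive on $\Irr(M,\alpha)$. We claim that the stabilizer $G_1$ of some character satisfies $K=(K \cap G_1)L$. This is clear if $k(M,\alpha)=1$. Otherwise Proposition \ref{prop_affine} provides an irreducible skew bracoid, and case (ii) of Proposition \ref{prop_dichotomy} is excluded by Proposition \ref{prop_almost_simple}, because $r \in \pi^*(T)$. This proves the claim. It follows that $G_1/M$, with its normal subgroups $(L \cap G_1)/M$ and $(K \cap G_1)/M$, satisfies the hypotheses of the theorem, so $r \in \sigma(G_1/M,\alpha_1)$ by minimality. But $(G_1/M,\alpha_1)$ has the same masses as $(G,\alpha)$, and this contradicts Proposition \ref{prop_masses}.
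\end{proof}

\section{Solvable groups} \label{sec_solvable}

In this section we determine the masses of a solvable group with at most three projective characters, and obtain the information about four characters that we need later. We begin with an inequality.

\begin{proposition} \label{prop_index}
Let $\alpha$ be a cocycle on a group $P$, and let $K \leq Q \leq P$ with $K$ normal in $P$. If $P/K$ has a cyclic subgroup of index at most $d$ then
\[ |P:Q| \leq d^2\,k(P,\alpha)\,k(Q,\alpha). \]
If equality holds, and $S$ is the stabilizer in $P$ of a member of $\Irr(K,\alpha)$, then $S \cap Q=K$ and $S/K$ has a cocycle for which all the irreducible characters have degree $d$.
\end{proposition}
\begin{proof}
The group $Q$ has at most $k(Q,\alpha)$ orbits on $\Irr(K,\alpha)$, each of length at most $|Q:K|$. Hence $|P:S| \leq k(Q,\alpha)|Q:K|$, and equality forces $S \cap Q=K$. Proposition \ref{prop_clifford} provides a cocycle on $S/K$ with at most $k(P,\alpha)$ irreducible characters. Each of these is a constituent of a character induced from a character of degree $1$ of a cyclic subgroup of index at most $d$, so has degree at most $d$. Hence $|S:K| \leq d^2k(P,\alpha)$, and equality forces every degree to be $d$. Multiplying the two inequalities gives the result.
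\end{proof}

Until the end of the proof of Proposition \ref{prop_rank_three}, let $H$ be a solvable group with a cocycle $\alpha$, acting linearly on $V=\F_p^n$ with image $\overline{H} \leq \GL_n(p)$. For $0 \neq v \in V$ and a prime $\ell$ write
\[ c_\ell(v)=s_\ell(H,\alpha)\,s_\ell(H_v,\alpha), \]
and let $d_\ell$ be the least index of a cyclic subgroup in a Sylow $\ell$-subgroup of $\overline{H}$. Apply Proposition \ref{prop_index} to Sylow $\ell$-subgroups $Q \leq P$ of $H_v$ and $H$, with $K$ the kernel of the action of $P$. This gives
\begin{equation} \label{eqn_orbit}
|H:H_v|_\ell \leq d_\ell^2\,c_\ell(v).
\end{equation}
If $\ell$ is a primitive prime divisor of $p^n-1$ then $\GL_n(p)$ has cyclic Sylow $\ell$-subgroups, so $d_\ell=1$. If $n=2$ and $p \equiv 3 \pmod 4$ then $\GL_2(p)$ has semidihedral Sylow $2$-subgroups, so $d_2 \leq 2$.

One borderline case of \eqref{eqn_orbit} needs separate treatment.

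\begin{proposition} \label{prop_nine}
Suppose that $|V|=9$ and that every orbit of $H$ has length a power of $2$. Then $|H:H_v|<4c_2(v)$ for some $v \neq 0$.
\end{proposition}
\begin{proof}
A Sylow $2$-subgroup $P$ of $H$ is transitive on each orbit, so $P_v$ is a Sylow $2$-subgroup of $H_v$ for every $v$. Let $K$ be the kernel of the action of $P$, and let $S$ be the stabilizer in $P$ of a member of $\Irr(K,\alpha)$. If the assertion fails then equality holds in Proposition \ref{prop_index}, with $d=2$ and $Q=P_v$, for every $v \neq 0$. Thus the $2$-group $S/K$ acts freely on $V \setminus \{0\}$, and so is cyclic or generalized quaternion. It therefore has a character of degree $1$ for every cocycle, contrary to the last assertion of Proposition \ref{prop_index}.
\end{proof}

\begin{proposition} \label{prop_rank_two}
Suppose that $H$ is transitive on $V \setminus \{0\}$, that $c_\ell(v)=1$ for all odd primes $\ell \neq p$, and that $c_2(v) \leq 2$ if $p$ is odd. Then either $|V|=2$, or $|V|=3$ and $c_2(v)=2$.
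\end{proposition}
\begin{proof}
By \eqref{eqn_orbit} the number $p^n-1$ has no odd primitive prime divisor. If $n=1$ then $p-1$ is a power of $2$, and \eqref{eqn_orbit} gives $p-1 \leq c_2(v)$, as required. If $n \geq 2$ then we are in one of the exceptional cases of Zsigmondy's theorem. If $p^n=2^6$ then $|H|_7$ and $|H_v|_7$ are squares, because $c_7(v)=1$, but their ratio is $7$. If $n=2$ and $p+1$ is a power of $2$ then \eqref{eqn_orbit} gives $2(p+1) \leq 8$. Thus $p=3$ and $|H:H_v|=8 \geq 4c_2(v)$, contrary to Proposition \ref{prop_nine}.
\end{proof}

For the next result we use the following consequence of Foulser's classification of the solvable primitive groups of rank $3$ \cite{Fo69}. If a solvable irreducible subgroup of $\GL_n(p)$ has two orbits on nonzero vectors then it is conjugate to a subgroup of $\Gamma\mathrm{L}_1(p^n)$, or it is imprimitive as a linear group, or $n=2$, or $p^n \in \{2^6,3^4,3^6,7^4\}$.

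\begin{proposition} \label{prop_rank_three}
Suppose that $H$ acts irreducibly, with two orbits on $V \setminus \{0\}$, whose lengths are squares. If $c_\ell(v)=1$ for all $\ell \neq p$ and all $v \neq 0$ then $|V|=3$.
\end{proposition}
\begin{proof}
We use induction on $|V|$. Write $a^2$ and $b^2$ for the orbit lengths, so that $p^n=1+a^2+b^2$. Reducing modulo $4$ shows that $p$ is odd. Also $|V| \neq 9$, since otherwise $a=b=2$, contrary to Proposition \ref{prop_nine}.

First suppose that $\overline{H} \leq \Gamma\mathrm{L}_1(p^n)$. Then $d_\ell \leq n_\ell$ for all $\ell$ and $|\overline{H}|_p \leq n_p$, so \eqref{eqn_orbit} gives $a,b \leq n$. Thus $p^n \leq 1+2n^2$, and since $p^n \neq 9$ we have $p^n=3$. We show that the other cases do not occur.

Suppose that $\overline{H}$ is imprimitive. The number of nonzero components of a vector is constant on orbits, so $V=V_1 \oplus V_2$, and the two orbits are $(V_1 \cup V_2) \setminus \{0\}$ and $\Omega=V \setminus (V_1 \cup V_2)$. Let $q=|V_1|$, so that $2(q-1)$ is a square. Let $H^+$ be the subgroup of index $2$ stabilizing $V_1$, choose $0 \neq v \in V_1$, and consider the action of $J=H_v \leq H^+$ on $V_2$. For $0 \neq w \in V_2$ we have $J_w=H_{v+w} \cap H^+$. If $H^+$ is transitive on $\Omega$ then $J$ is transitive on $V_2 \setminus \{0\}$, and $J_w$ has index $2$ in $H_{v+w}$. Hence $s_\ell(J_w,\alpha)=1$ for odd $\ell \neq p$. Moreover $s_2(J_w,\alpha) \leq 2$, since a Sylow $2$-subgroup of $H_{v+w}$ permutes transitively the irreducible characters of a subgroup of index $2$. Proposition \ref{prop_rank_two} now gives $q=3$. If $H^+$ is not transitive on $\Omega$ then it has two orbits of equal length there, and $J_w=H_{v+w}$. Since $H^+$ is transitive on $V_1 \setminus \{0\}$, the group $J$ has two orbits on $V_2 \setminus \{0\}$, each of length $(q-1)/2$. This length is a square, and is too large for either orbit to lie in a proper subspace, so $q=3$ by induction. In both cases $|V|=9$, which we have excluded.

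Suppose that $n=2$, and that $\overline{H}$ is neither semilinear nor imprimitive. Then $p \geq 5$, and the image of $\overline{H}$ in $\PGL_2(p)$ is $A_4$ or $S_4$. Hence $|\overline{H}|$ divides $24(p-1)$, and by \eqref{eqn_orbit} both $a$ and $b$ divide $24$. Since $24$ divides $p^2-1=a^2+b^2$, both $a$ and $b$ are multiples of $6$. Now $1+a^2+b^2$ is a square only for $a=b=12$. This gives $p=17$, but $144$ does not divide $24 \cdot 16$.

Finally, neither $3^6-1$ nor $7^4-1$ is a sum of two squares. If $p^n=3^4$ then the orbit lengths are $16$ and $64$, so a Sylow $2$-subgroup of $\overline{H}$ has the same orbits as $\overline{H}$. Every $2$-subgroup of $\GL_4(3)$ preserves a decomposition of $V$ as a sum of two planes, and the nonzero vectors in these planes must form the orbit of length $16$. So $\overline{H}$ is imprimitive, a case that we have already excluded.
\end{proof}

Part (i) of the next theorem is due to Higgs \cite{Hi88}; it is the first step of our induction.

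\begin{theorem} \label{thm_solvable}
Let $G$ be a solvable group with a cocycle $\alpha$.
\begin{enumerate}
\item If $k(G,\alpha)=2$ then the masses are $\frac12,\frac12$.
\item If $k(G,\alpha)=3$ then the masses are $\frac13,\frac13,\frac13$ or $\frac16,\frac16,\frac46$.
\item If $k(G,\alpha)=4$ then $\sigma(G,\alpha)$ does not contain both $3$ and $7$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $|G|$. Let $M$ be a minimal normal subgroup, of order $p^n$, and let $t$ be the number of orbits on $\Irr(M,\alpha)$. If $t=1$ then Proposition \ref{prop_clifford}(i) provides a smaller group with the same masses, so we may assume that $t \geq 2$. By Proposition \ref{prop_affine} we have an irreducible affine action on $V=\F_p^n$, and by Proposition \ref{prop_solvable_normal} it has a fixed point. Taking this point as the origin, we obtain a linear action of $H=G/M$. For each $v \in V$ we have a cocycle $\alpha_v$ on $H_v$, and the masses of $(G,\alpha)$ are the numbers
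\[ \frac{|H:H_v|}{|V|}\,\mu(\psi), \qquad \psi \in \Irr(H_v,\alpha_v), \]
as $v$ runs through orbit representatives. By Proposition \ref{prop_clifford}(iii) and \eqref{eqn_inflation}, for $\ell \neq p$ the classes of $\alpha_v$ and $\alpha_0$ on $H_v$ have the same $\ell$-part. In particular $s_\ell(H_v,\alpha_0)=s_\ell(H_v,\alpha_v)$. We apply the preceding results to $(H,\alpha_0)$, and write $k_v=k(H_v,\alpha_v)$.

(i) Here $t=2$ and every $k_v$ is $1$, so $c_\ell(v)=1$ for $\ell \neq p$ by Proposition \ref{prop_masses}. Proposition \ref{prop_rank_two} gives $|V|=2$, and the masses are $\frac12,\frac12$.

(ii) If $t=3$ then every $k_v$ is $1$, and the orbit lengths are squares by Proposition \ref{prop_clifford}(iv). Proposition \ref{prop_rank_three} gives $|V|=3$, and every mass is $\frac13$. If $t=2$ then $\{k_0,k_v\}=\{1,2\}$ for $v \neq 0$. By (i) and Proposition \ref{prop_masses} we may apply Proposition \ref{prop_rank_two}, so $|V| \leq 3$. If $|V|=2$ then the masses are $\frac12,\frac14,\frac14$, which is impossible because their ratios are not all squares. If $|V|=3$ then we obtain the two stated possibilities.

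(iii) Suppose that $3,7 \in \sigma(G,\alpha)$. By (i) and (ii) each $\sigma(H_v,\alpha_v)$ is contained in $\{2,3\}$, and contains $3$ precisely when $k_v=3$. So \eqref{eqn_sigma} gives $p=7$, $t=2$, and $\{k_0,k_v\}=\{1,3\}$ for $v \neq 0$. By Proposition \ref{prop_masses} we have $c_2(v) \leq 2$, and $c_\ell(v)=1$ for $\ell \notin \{2,3,7\}$. If $n \geq 3$ then \eqref{eqn_orbit} fails for a primitive prime divisor of $7^n-1$, and if $n=2$ then it fails for $\ell=2$. Thus $n=1$, the subgroup $H_v$ is normal with $H/H_v \cong C_6$, and \eqref{eqn_orbit} gives $c_2(v)=2$.

Let $J$ be whichever of $H$ and $H_v$ has three characters. Then $J$ has nontrivial regular $2$-elements and $3$-elements, so it has exactly one class of each. Let $x$ be a nontrivial regular $3$-element of $J$; then $x$ is conjugate in $J$ to $x^{-1}$. For $3$-elements we may use $\alpha_0$ throughout. If $J=H$ then $x$ has trivial image in $H/H_v$, so is a regular element of $H_v$, contrary to $k_v=1$. If $J=H_v$ then $H$ stabilizes the class of $x$, so $H=H_vC_H(x)$, and $\beta(x,-)$ defines a character $\lambda$ of $C_H(x)/C_{H_v}(x) \cong H/H_v$. Conjugating $x$ to $x^{-1}$ by an element of $H_v$ shows that $\lambda=\lambda^{-1}$. Since $\lambda$ has odd order it is trivial, so $x$ is regular in $H$, contrary to $k_0=1$.
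\end{proof}

\section{Groups with trivial solvable radical} \label{sec_semisimple}

In this section we show that the two nonsolvable groups in Example \ref{eg_running} are the only nontrivial groups with trivial solvable radical and at most four projective characters. For a simple group $T$, let $c(T)$ be the number of $\Aut(T)$-classes of nontrivial elements whose order is a power of a prime in $\pi^*(T)$. We recall from \cite{He68} that the simple groups whose order has exactly three prime divisors are
\begin{equation} \label{eqn_K3}
\begin{gathered}
A_5,\quad A_6,\quad \PSL_2(7),\quad \PSL_2(8),\\
\PSL_2(17),\quad \PSL_3(3),\quad \PSU_3(3),\quad \PSU_4(2).
\end{gathered}
\end{equation}
Their multipliers have orders $2,6,2,1,2,1,1,2$ respectively.

\begin{proposition} \label{prop_simple}
Let $T$ be a simple group.
\begin{enumerate}
\item The set $\pi^*(T)$ contains a prime $p \geq 5$. If it contains only one such prime then $T$ appears in \eqref{eqn_K3}, and $3 \in \pi^*(T)$ unless $T \cong A_6$.
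\item If $c(T) \leq 3$ then $T$ is isomorphic to some $\PSL_2(q)$, or to one of $A_7$, $\PSL_3(4)$, $\PSU_4(3)$, $\PSU_6(2)$, $\Sz(8)$, $M_{22}$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $T$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n \geq 5$ then $\pi^*(T)$ contains a primitive prime divisor of $q^4-1$, and also one of $q^5-1$ or $q^{10}-1$ respectively. These are two distinct primes, both at least $5$. For every other simple group $\Mult(T)$ is a $\{2,3\}$-group, so (i) follows from Burnside's $p^aq^b$ theorem and \eqref{eqn_K3}.

For (ii), the group $A_n$ with $n \geq 8$ has elements of cycle types $3$, $3^2$, $5$, and $7$, so $c(A_n) \geq 4$. For the sporadic groups, the Tits group, and the finitely many groups of Lie type whose multiplier has order divisible by the characteristic, the assertion is read from \cite{ATLAS}. Let $T$ be any other group of Lie type, in characteristic $\ell \in \pi^*(T)$, that is not isomorphic to any $\PSL_2(q)$. A regular unipotent element is not central in any Sylow $\ell$-subgroup, so there are at least two $\Aut(T)$-classes of nontrivial $\ell$-elements. It therefore suffices to show that $|\pi^*(T)| \geq 3$. If $\Mult(T)=1$ this is Burnside's theorem. If $|\Mult(T)|$ is a nontrivial prime power then $T$ does not appear in \eqref{eqn_K3}, so $|T|$ has at least four prime divisors. Otherwise $T$ is linear or unitary of dimension at least $6$, and we use $\ell$ and the two primes above.
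\end{proof}

Next we isolate an obstruction concerning $A_6$ (compare \cite{Sa}). The subgroups of index $2$ in $\Aut(A_6)$ are $S_6$, $\PGL_2(9)$, and $M_{10}$, and the last of these is the stabilizer of a class of order $3$ in $\Mult(A_6)$. A Sylow $2$-subgroup of $M_{10}$ has the form
\[ \langle a,w \mid a^8=w^2=1,\ waw=a^3 \rangle, \]
and meets $A_6$ in $\langle a^2,w \rangle$. In $M_{10} \wr C_2$ we write $s$ for the involution interchanging the two coordinates.

\begin{proposition} \label{prop_M10}
Let $\alpha$ be a cocycle on $G$.
\begin{enumerate}
\item If $A_6 \leq G \leq \Aut(A_6)$ and $[\alpha]$ has even order on $A_6$ then $a \notin G$.
\item If $A_6 \times A_6 \leq G \leq M_{10} \wr C_2$ and $[\alpha]$ has even order on the first factor then $G$ contains neither $(a,1)$ nor $(a,1)s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z=a^4=(wa)^2$. The four-group $\langle z,w \rangle$ lifts to a quaternion group in $\SL_2(9)$, so $\beta(z,w)=-1$. If $a \in G$ then $z$ is a power of both $a$ and $wa$, so $\beta(z,a)=\beta(z,wa)=1$, which is a contradiction. This proves (i), and excludes $(a,1)$ in (ii). If $\tau=(a,1)s \in G$ then $(z,z)$ is equal to both $\tau^8$ and $((w,1)\tau)^4$, so $\beta((z,z),(w,1))=1$. But $\beta((z,1),(w,1))=-1$, and $\beta((1,z),-)$ is trivial on the first factor because that factor is perfect. This is again a contradiction.
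\end{proof}

\begin{theorem} \label{thm_semisimple}
Let $G \neq 1$ have trivial solvable radical, and suppose that $k(G,\alpha) \leq 4$. Then either $G \cong A_5$ and $[\alpha]$ has order $2$, or $G \cong A_6$ and $[\alpha]$ has order $6$.
\end{theorem}
\begin{proof}
Let $K=T_1 \times \cdots \times T_m$ be the socle of $G$, so that $G \leq \Aut(K)$, and let $t$ be the number of orbits of $G$ on $\Irr(K,\alpha)$. By Proposition \ref{prop_clifford},
\begin{equation} \label{eqn_test}
t \leq 4, \text{ and if } t=4 \text{ then all ratios of orbit lengths are squares.}
\end{equation}
Let $o_i$ be the order of the restriction of $[\alpha]$ to $T_i$, and let $\rho_i \supseteq \pi^*(T_i)$ be the set of primes dividing $|T_i|$ but not $o_i$. For each prime $r$ the product of the $T_i$ with $r \in \rho_i$ is normal in $G$, and its $r$-elements are regular in $G$ by Proposition \ref{prop_perfect}. An element is regular if all its parts of prime power order are regular. Hence an element of $K$ is regular in $G$ if, for each $i$, its component in $T_i$ has order a power of a prime in $\rho_i$.

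\textit{Step 1: $m=1$.} Suppose that $m \geq 2$. If $\rho_1$ contains two primes, choose $x,x' \in T_1$ of these orders, and $y \in T_2$ of prime order in $\rho_2$. Then $1,x,x',xy,x'y$ lie in five different regular classes, as the orders of their components show. So each $\rho_i$ consists of one prime, and by Proposition \ref{prop_simple}(i) we have $T_i \cong A_6$ and $o_i=6$ for all $i$. Since the factors are perfect, $\C^\alpha K$ is the tensor product of the algebras $\C^\alpha T_i$, each of which has degrees $6,6,12,12$. Thus $m+1$ different degrees occur, and $m \leq 3$. If $m=3$ then the orbit lengths are $8,24,24,8$, contrary to \eqref{eqn_test}.

Let $m=2$. The group $N_G(T_i)$ fixes the restriction of $[\alpha]$ to $T_i$, so we may embed $G$ in $M_{10} \wr C_2$. By Proposition \ref{prop_M10}(ii), applied to each factor, $G/K$ lies in the four-group generated by the images of $(a,a)$ and $s$. If $G$ were transitive on the four characters of degree $36$, or on the four of degree $144$, then $G/K$ would be this four-group and would act regularly on them. But $s$ fixes each character $\varphi \otimes {}^s\varphi$. Hence $t \geq 5$, a contradiction.

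We now write $T=K$ and $o=o_1$. Since $k(G,\alpha) \geq 1+c(T)$, the group $T$ is listed in Proposition \ref{prop_simple}(ii). The restriction of $[\alpha]$ to $T$ is fixed by $G$, and $\Irr(T,\alpha)$ may be identified, $G$-equivariantly, with the set of irreducible characters of the universal cover of $T$ lying over the corresponding central character.

\textit{Step 2: $T \cong \PSL_2(q)$ for some $q$.} If $T$ is $M_{22}$, $\PSU_6(2)$, or $\Sz(8)$ then $\pi^*(T)$ consists of three primes greater than $3$, so $2,3 \notin \sigma(G,\alpha)$. In the first two cases $|T|_2$ is $2^7$ or $2^{15}$, so $G/T$ has even order by Proposition \ref{prop_masses}. An involution in $\Out(T)$ inverts $\Mult(T)_3$, so $3 \nmid o$, and hence $3 \in \sigma(G,\alpha)$, a contradiction. For $\Sz(8)$ the order $o$ must be even. The outer automorphism of order $3$ fixes no nontrivial class in the multiplier, so $G=T$. There are then three regular classes of elements of order $7$, which is too many.

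The group $A_7$ has one class of elements of order $5$ and two of order $7$, and $|A_7|_2$ is not a square, so $k(A_7,\alpha) \geq 5$. For $G=S_7$ we have $3 \nmid o$, so the cycle types $3$, $3^2$, $5$, and $7$ are all regular, and again $k(G,\alpha) \geq 5$.

For $T=\PSU_4(3)$ at least five different degrees occur in $\Irr(T,\alpha)$, whatever the class of $\alpha$. The same holds for $T=\PSL_3(4)$, unless $o=12$, or $o=4$ and the degrees are $8,8,56,64,80,80$. The latter case contradicts \eqref{eqn_test}. No nontrivial element of $\Out(\PSL_3(4))$ fixes a class of order $12$, so in the former case $G=T$. Then $G$ has two regular classes of elements of each of the orders $5$ and $7$, and $k(G,\alpha) \geq 5$.

\textit{Step 3: the groups $\PSL_2(q)$.} Write $q=\ell^f$ with $\ell$ prime. If $q \geq 8$ is even then $o=1$, the degrees $1,q-1,q,q+1$ all occur, and there are $q/2>f=|\Out(T)|$ characters of degree $q-1$. Thus $t \geq 5$. Now let $q \geq 7$ be odd, with $q \neq 9$. If $o=1$ then five different degrees occur. If $o=2$ then $\Irr(T,\alpha)$ consists of two characters of a common degree $(q \pm 1)/2$, and $(q-1)/2$ characters of degrees $q \pm 1$. The latter are invariant under $\PGL_2(q)$, so lie in orbits of length at most $f$. Hence $t \geq 1+(q-1)/(2f)$, which forces $q=7$. The orbit lengths are then $2,1,1,1$, contrary to \eqref{eqn_test}. This leaves $A_5$ and $A_6$.

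Let $T=A_5$. If $o=1$ then the degrees $1,3,3,4,5$ contradict \eqref{eqn_test}. If $o=2$ then the degrees are $2,2,4,6$. For $G=S_5$ the last two characters are invariant and each lies under two characters of $G$, so $k(G,\alpha) \geq 5$. Hence $G=A_5$.

Let $T=A_6$. If $o=1$ then five different degrees occur, and if $o=3$ then the degrees $3,3,6,9,15$ contradict \eqref{eqn_test}. So $o$ is even, and by Proposition \ref{prop_M10}(i) the group $G$ is $A_6$, $S_6$, or $\PGL_2(9)$. If $o=2$ then the degrees are $4,4,8,8,10,10$. Since $S_6$ fixes both characters of degree $4$ and $\PGL_2(9)$ fixes both of degree $8$, we have $k(G,\alpha) \geq 6$ in all three cases. Hence $o=6$. Then $G \leq M_{10}$, and so $G=A_6$.
\end{proof}

\section{Characters lying over an invariant character} \label{sec_main}

We can now treat arbitrary nonsolvable groups. The skew bracoids of Section \ref{sec_bracoids} carry the induction, and the restrictions on $\sigma$ from Section \ref{sec_solvable} rule out the loss of a composition factor.

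\begin{theorem} \label{thm_nonsolvable}
Let $G$ be a nonsolvable group with a cocycle $\alpha$ such that $k(G,\alpha) \leq 4$. Then $k(G,\alpha)=4$, and $G$ has exactly one nonabelian composition factor, counted with multiplicity. Either this factor is $A_5$ and the masses are \eqref{eqn_A5}, or it is $A_6$ and the masses are \eqref{eqn_A6}.
\end{theorem}
\begin{proof}
We use induction on $|G|$. Let $L$ be the solvable radical of $G$, and let $K/L$ be the socle of $G/L$. By Theorem \ref{thm_semisimple} we may assume that $L \neq 1$. Let $M \leq L$ be a minimal normal subgroup of $G$, of order a power of $p$, and use the notation of Proposition \ref{prop_clifford}.

First suppose that some stabilizer, say $G_1$, satisfies $K=(K \cap G_1)L$. Then each simple factor of $K/L$ occurs among the composition factors of $G_1/M$, with at least the same multiplicity. By induction $k(G_1/M,\alpha_1)=4$, so $t=1$ and $(G,\alpha)$ has the same masses as $(G_1/M,\alpha_1)$. Moreover $K/L$ is the unique nonabelian composition factor of $G_1/M$. Since $G/K$ embeds in the abelian group $\Out(K/L)$, the conclusion holds for $G$.

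We assume from now on that there is no such stabilizer, and seek a contradiction. By Propositions \ref{prop_affine} and \ref{prop_dichotomy} there are a simple factor $T$ of $K/L$, an almost simple group $A$ with socle $T$, and an affine action of $A$ on a space $W=\F_p^D$ with at most $t$ orbits, in which $T$ has no fixed point. Applying Theorem \ref{thm_primes} to the product of the factors isomorphic to $T$ gives
\begin{equation} \label{eqn_contained}
\pi^*(T) \subseteq \sigma(G,\alpha).
\end{equation}

Suppose that $t=1$. Then $(A,W)$ is a skew bracoid, so $T \cong \PSL_2(7)$ by Proposition \ref{prop_almost_simple}. Hence $\sigma(G_1/M,\alpha_1)=\sigma(G,\alpha)$ contains both $3$ and $7$. If $G_1/M$ is solvable then this contradicts Theorem \ref{thm_solvable}. If not then, by induction, its masses are \eqref{eqn_A5} or \eqref{eqn_A6}, and no denominator is divisible by $7$.

Thus $t \geq 2$. Each $k(G_i/M,\alpha_i)$ is at most $3$, so by induction each $G_i/M$ is solvable. By Theorem \ref{thm_solvable} and \eqref{eqn_sigma} we have $\sigma(G,\alpha) \subseteq \{2,3,p\}$. Now \eqref{eqn_contained} and Proposition \ref{prop_simple}(i) show that $p \geq 5$, that $T$ appears in \eqref{eqn_K3}, and that the prime divisors of $|T|$ are $2$, $3$, and $p$.

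Suppose that $T \cong A_6$, so that $p=5$. Since $T$ has no fixed point, $H^1(T,W) \neq 0$. The simple modules for $A_6$ over an algebraically closed field of characteristic $5$ have dimensions $1,5,5,8,10$. Those of dimensions $5$ and $10$ are projective, and the trivial module has zero first cohomology because $T$ is perfect. Hence $D \geq 8$. This is impossible, since $|W| \leq 4|\Aut(A_6)|=5760$.

In the remaining cases $3 \in \pi^*(T)$. By \eqref{eqn_sigma} and Theorem \ref{thm_solvable} some $k(G_i/M,\alpha_i)$ equals $3$, so $t=2$. By Proposition \ref{prop_almost_simple} the group $A$ is not transitive on $W$, so it has exactly two orbits. Neither has length prime to $p$, since there is no fixed point. Writing the lengths as $pe_1 \leq pe_2$, we have
\[ p^{D-1}=e_1+e_2, \]
where $e_1$ and $e_2$ divide the number $h=|\Aut(T)|/p$ in the following table.
\[
\setlength{\arraycolsep}{3pt}
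\begin{array}{c|ccccccc}
T & A_5 & \PSL_2(7) & \PSL_2(8) & \PSL_2(17) & \PSL_3(3) & \PSU_3(3) & \PSU_4(2) \\ \hline
p & 5 & 7 & 7 & 17 & 13 & 7 & 5 \\
h & 2^3 3 & 2^4 3 & 2^3 3^3 & 2^5 3^2 & 2^5 3^3 & 2^6 3^3 & 2^7 3^4
\end{array}
\]
In particular $e_1$ and $e_2$ are coprime. Also $D \geq 3$, because $T$ embeds in $\SL_D(p)$ and $\SL_2(p)$ has a unique involution.

If $e_1>1$ then one of $e_1,e_2$ is a power of $2$ and the other is a power of $3$, so $p^{D-1} \leq 2^7+3^4$. Of the numbers $25,49,125,169$, only $25=9+16$ is such a sum. This forces $T \cong \PSU_4(2)$ and $D=3$, but $3^4$ does not divide $|\GL_3(5)|$.

If $e_1=1$ then $T$ has an orbit of length $p$, so by Guralnick's theorem $T$ is $A_5$, $\PSL_2(7)$, or $\PSL_3(3)$. Since $e_2=p^{D-1}-1$ divides $h$, the last case is impossible, and in the first two we have $D=3$ and $e_2=h$. So the second orbit has length $|\Aut(T)|$, and is regular. An involution of $T$ has a fixed point because $p$ is odd, and its linear part has eigenvalues $1,-1,-1$, so it fixes exactly $p$ points. These must make up the orbit of length $p$. But the simple group $T$ acts faithfully on that orbit. This final contradiction completes the proof.
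\end{proof}

Returning to ordinary characters, we obtain the result described in Section \ref{sec_intro}.

\begin{theorem} \label{thm_main}
Let $N$ be a normal subgroup of a finite group $G$, and let $\theta$ be a $G$-invariant irreducible character of $N$.
\begin{enumerate}
\item If $|\Irr(G \mid \theta)| \leq 3$ then $G/N$ is solvable.
\item If $|\Irr(G \mid \theta)|=3$ then the degrees of the three characters are in the ratio $1:1:1$ or $1:1:2$.
\item If $|\Irr(G \mid \theta)|=4$ and $G/N$ is not solvable then $G/N$ has exactly one nonabelian composition factor. Either this factor is $A_5$ and the degrees are in the ratio $1:1:2:3$, or it is $A_6$ and the degrees are in the ratio $1:1:2:2$.
\end{enumerate}
Each of the four possibilities in (ii) and (iii) occurs.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop_clifford}(i) to the trivial cocycle on $G$, with $M=N$ and $\varphi_1=\theta$. We obtain a cocycle $\alpha$ on $G/N$ and a bijection from $\Irr(G/N,\alpha)$ to $\Irr(G \mid \theta)$ that multiplies degrees by $\theta(1)$. Parts (i) and (iii) now follow from Theorem \ref{thm_nonsolvable}, and part (ii) follows from (i) and Theorem \ref{thm_solvable}(ii). By Example \ref{eg_running}, the four possibilities are realized by $C_3$ and $S_3$ with $N=1$, and by $\SL_2(5)$ and the sixfold cover of $A_6$ with $\theta$ a faithful character of the centre.
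\end{proof}

\end{document}
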